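\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Compact conformally symmetric manifolds]{The local structure of compact\\ conformally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
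In odd dimensions, every generic local type of Lorentzian metric with parallel Weyl tensor, neither conformally flat nor locally symmetric, occurs on a compact manifold. In even dimensions, one linear inequality decides whether it occurs with tori as the leaves of the natural codimension-one foliation. In neutral signature we exhibit a compact example in which all these leaves are dense, answering a question left open by Derdzinski and Terek.
\end{abstract}

\maketitle

\section*{Introduction}
This paper asks how far compactness restricts the local geometry of an essentially conformally symmetric metric.

A pseudo-Riemannian manifold of dimension $n\ge4$ is {\it conformally symmetric\/} when its Weyl tensor is parallel. If it is also neither conformally flat nor locally symmetric, one calls it {\it essentially conformally symmetric}, or ECS. An ECS manifold carries a null parallel distribution $\D$ of dimension $d\in\{1,2\}$, found by Olszak \cite{olszak}, and $d=1$ in Lorentzian signature. Extending a result of Roter \cite{roter}, Derdzinski and Roter \cite{dr-local} described all metrics with $d=1$ locally. The parameters are an arbitrary function $f$ of one variable and a nonzero traceless self-adjoint operator $A$ in a space of dimension $m=n-2$. We call $A$ the {\it Weyl operator}.

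Compact ECS manifolds with $d=1$ were constructed by Derdzinski and Roter \cite{dr-compact} for $n=5,8,11,\dots$, and by Derdzinski and Terek \cite{dt-new} for all $n\ge5$. For $n=4$ there are none \cite{dr-on,dt-metric}. In the existence proofs, $f$ and $A$ are chosen together so as to fit a lattice. They do not tell us whether a {\it given\/} local type occurs on a compact manifold.

We answer this question when $n$ is odd and $A$ has real simple eigenvalues $a_1<\dots<a_m$, which is the generic situation in Lorentzian signature. There is then no restriction at all: every such local type occurs on a compact ECS manifold (Theorem~\ref{main}). For $n=5$ this holds for all Lorentzian local types, generic or not.

Even dimensions behave differently. A generic Lorentzian local type occurs on a compact manifold whose leaves of $\D^\perp$ are tori if and only if
\[
a_2+a_3+\dots+a_{n/2}<0
\]
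(Corollary~\ref{crit}). The function $f$ plays no role in this criterion. For $n=6$ we show that an open dense set of spectra is realized on both sides of the hyperplane $a_2+a_3=0$ (Theorem~\ref{six}). On one side the leaves are forced to have non-Abelian fundamental groups. Such leaves were envisaged, but not obtained, in \cite{dr-compact}; see \cite[Section~5]{dr-global}. We do not settle the general realization problem for even $n\ge8$ when the inequality fails. Repeated eigenvalues are treated only in part, and nonreal ones not at all.

In all these examples the leaves of $\D^\perp$ are compact. Derdzinski and Terek \cite{dt-top} proved that this is so on every compact ECS manifold with $d=1$ which is not locally homogeneous; \cite{dt-rr} contains a related result with the same exception. Whether the exception is needed is stated as an open question in \cite[Section~1]{terek}. Theorem~\ref{dense} shows that it is: in dimension $20$, all leaves can be dense.

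The quotient construction of Section~\ref{quot} is taken from \cite{dr-compact}. For constant $f$, that is, for Cahen--Wallach spaces, compact quotients were studied by Kath and Olbrich \cite{kath-olbrich}. Vanishing signed sums of exponents, algebraic units, and trigonometric frames like the one in Section~\ref{pfsix} all appear in their work. What allows us to prescribe $A$ and the germ of $f$ is Lemma~\ref{control}, which controls the transfer matrices of several Hill equations at once. For a single equation, the underlying submersion property is known \cite{bst}, and the recursion in our proof is the classical one of Lenard.

\section{Preliminaries}\label{prel}
Manifolds are connected and of class $C^\infty$. Products of differentials are symmetric products, a dot stands for $d/dt$, and $m=n-2$.

Let $f$ be a smooth function on an open interval $I$, let $V$ be an $m$-dimensional real vector space with a pseudo-Euclidean inner product $\ip{\,}{}$, and let $A\ne0$ be a traceless self-adjoint operator in $V$. The {\it model\/} with these data is $I\times\R\times V$, with the metric
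\begin{equation}\label{model}
g=\ip{(f(t)+A)v}{v}\,dt^2+dt\,ds+\ip{dv}{dv}.
\end{equation}
We use the following facts from \cite[Theorem~4.1]{dr-local}, as corrected in \cite{dt-corr}. A model is conformally symmetric and not conformally flat. It is locally symmetric precisely when $f$ is constant. If $\mathrm{rank}\,A\ge2$, then $d=1$ and $\D^\perp=\mathrm{Ker}\,dt$. Conversely, a conformally symmetric manifold with $d=1$ is locally isometric to models. Its Weyl tensor determines $A$ up to an isometry of $V$ and a positive factor \cite[Section~5]{dr-local}. The Lorentzian case is that of positive definite $V$.

If $A$ is diagonalizable over $\R$, then $\mathrm{rank}\,A\ge2$, and $V$ has an orthogonal basis of eigenvectors. We always write matrices using such a basis.

Next, fix $p>0$. For a $p$-periodic function $f$ and $a\in\R$, consider Hill's equation
\begin{equation}\label{hill}
\ddot u=(f+a)u .
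\end{equation}
Its {\it transfer matrix\/} $T(f,a)\in\SL(2,\R)$ sends $(u,\dot u)(0)$ to $(u,\dot u)(p)$. It is a $C^1$ function of $(f,a)\in L^1(0,p)\times\R$. Solutions depend continuously, in the uniform norm on $[0,p]$, on $(f,a)$ and on the initial data. Put
\[
\lambda(f)=\min\Big\{\int_0^p(\dot u^2+fu^2)\,dt\ :\ u\text{ is $p$-periodic, }\int_0^pu^2\,dt=1\Big\},
\]
so that $\lambda$ is a concave function of $f$. By Floquet theory \cite[Chapters~1 and~2]{magnus-winkler}, whenever $a\ge-\lambda(f)$ there exist $\gamma=\gamma(f,a)\ge0$ and positive solutions $u^\pm$ of (\ref{hill}) with
\begin{equation}\label{floq}
u^\pm(t+p)=e^{\pm\gamma}u^\pm(t),\qquad \tr T(f,a)=2\cosh\gamma .
\end{equation}
One has $\gamma=0$ just for $a=-\lambda(f)$, and then $u^+=u^-$. If $f$ is a constant $c$, then $\lambda(f)=c$ and $\gamma=p\sqrt{c+a}$.

\begin{lemma}\label{concave}
The function $a\mapsto\gamma(f,a)$ is strictly increasing and strictly concave on $[-\lambda(f),\infty)$.
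\end{lemma}
\begin{proof}
This is well known; a proof is given in the Appendix.
\end{proof}

\begin{lemma}\label{units}
Let $l\ge2$. The hyperplane $x_1+\dots+x_l=0$ in $\R^l$ has a dense subset of points $x$ such that, for some integer $N\ge1$, the matrix $\diag(e^{Nx_1},\dots,e^{Nx_l})$ is conjugate to an element of $\SL(l,\Z)$.
\end{lemma}
\begin{proof}
Take a totally real number field of degree $l$, such as a subfield of $\Q(\cos(2\pi/q))$ for a prime $q\equiv1\pmod{2l}$. Its $l$ real embeddings map its ring of integers onto a lattice in $\R^l$. The square of a unit preserves this lattice, acting by a diagonal matrix with positive entries. By Dirichlet's unit theorem, the vectors of logarithms of these entries form a lattice in the hyperplane. Their rational multiples are dense.
\end{proof}

\section{Compact quotients of models}\label{quot}
By a {\it frame\/} of a model we mean a curve of isomorphisms $\varPhi(t):\R^m\to V$, $t\in I$, such that $\ddot\varPhi=(f+A)\varPhi$. As $f+A$ is self-adjoint, the skew-symmetric form
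\[
\varOmega(x,y)=\ip{\dot\varPhi x}{\varPhi y}-\ip{\varPhi x}{\dot\varPhi y}
\]
on $\R^m$ does not depend on $t$. A frame gives rise to global coordinates $t,z,x$, with $v=\varPhi x$ and $s=z-\ip{\dot\varPhi x}{\varPhi x}$. Then
\begin{align*}
\ip{dv}{dv}&=\ip{\varPhi\,dx}{\varPhi\,dx}+2\ip{\dot\varPhi x}{\varPhi\,dx}\,dt+\ip{\dot\varPhi x}{\dot\varPhi x}\,dt^2,\\
ds&=dz-\ip{\dot\varPhi\,dx}{\varPhi x}-\ip{\dot\varPhi x}{\varPhi\,dx}-[\ip{(f+A)v}{v}+\ip{\dot\varPhi x}{\dot\varPhi x}]\,dt,
\end{align*}
and so (\ref{model}) becomes
\begin{equation}\label{rosen}
g=dt\,[dz+\varOmega(x,dx)]+\ip{\varPhi\,dx}{\varPhi\,dx}.
\end{equation}

\begin{lemma}\label{quotient}
Suppose that $I=\R$ and $f$ has a period $P>0$. Let $\varPhi$ be a frame such that $\varOmega$ is integer-valued on $\Z^m$ and $\varPhi(t+P)=\varPhi(t)S$, where $S\in\SL(m,\Z)$. Then the model is an isometric covering of a compact manifold. This manifold fibres over the circle, and the fibres are the images of the levels of $t$. They are nilmanifolds, and are tori if $\varOmega=0$.
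\end{lemma}
\begin{proof}
For $(k,y)\in\R\times\R^m$, the mappings
\[
(t,z,x)\mapsto(t,\,z+k-\varOmega(y,x),\,x+y)
\]
preserve (\ref{rosen}). They form a nilpotent group, Abelian if $\varOmega=0$, which acts simply transitively on each level of $t$. Those with $(k,y)\in\Z\times\Z^m$ form a cocompact lattice in it. Since $\varOmega$ is constant, $S$ preserves $\varOmega$. Hence $(t,z,x)\mapsto(t+P,z,S^{-1}x)$ is an isometry normalizing this lattice. Together they generate a group acting freely and properly discontinuously, with a quotient of the required kind.
\end{proof}

\section{The case of compact leaves}\label{results}
Let $\mathrm{rank}\,A\ge2$. We call $A$ {\it realizable\/} if, for every smooth function $f_*$ defined near $0\in\R$, some nonconstant periodic function $f$ equals $f_*$ near $0$, and the model with the data $\R,f,V,A$ covers a compact manifold. That manifold is then ECS. If $f$ and the covering can always be chosen so that the leaves of $\D^\perp$ are tori, we say that $A$ is {\it realizable with toral leaves}.

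In view of Section~\ref{prel}, realizability has the following consequence. In any conformally symmetric manifold with $d=1$ and the Weyl operator $A$, every point has a neighborhood isometric to an open subset of a compact ECS manifold.

\begin{theorem}\label{main}
Let $n\ge5$, and let $A$ be diagonalizable over $\R$, with the eigenvalues $a_1\le\dots\le a_m$. The signature of $V$ is arbitrary.
\begin{enumerate}
\item[(i)] If the eigenvalues are simple and $n$ is odd, $A$ is realizable with toral leaves.
\item[(ii)] The same is true if the eigenvalues are simple, $n$ is even, and
\begin{equation}\label{ineq}
a_2+a_3+\dots+a_{n/2}<0 .
\end{equation}
\item[(iii)] If at most one eigenvalue has odd multiplicity, $A$ is realizable.
\end{enumerate}
\end{theorem}

For $n=5$ and definite $V$, every $A$ satisfies (i) or (iii). Thus, {\it every five-dimensional Lorentzian ECS metric is, near each of its points, isometric to an open subset of a compact ECS manifold}.

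Condition (\ref{ineq}) cannot be weakened:

\begin{theorem}\label{sharp}
Let a compact Lorentzian ECS manifold of even dimension have a Weyl operator with simple eigenvalues. If the fundamental group of some leaf of $\D^\perp$ has an Abelian subgroup of finite index, then {\rm(\ref{ineq})} holds.
\end{theorem}

\begin{corollary}\label{crit}
Let $y$ be a point of a Lorentzian ECS manifold of dimension $n\ge4$ whose Weyl operator has simple eigenvalues. The following two conditions are equivalent.
\begin{enumerate}
\item[(a)] Some neighborhood of $y$ is isometric to an open subset of a compact ECS manifold in which the leaves of $\D^\perp$ are tori.
\item[(b)] Either $n$ is odd, or $n$ is even and {\rm(\ref{ineq})} holds.
\end{enumerate}
\end{corollary}

The corollary is immediate from the two theorems, since (\ref{ineq}) always fails for $n=4$. In dimension six, allowing other leaves removes the restriction, at least generically.

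\begin{theorem}\label{six}
Let $n=6$. Among the quadruples $a_1<a_2<a_3<a_4$ with sum zero there is an open dense set such that every $A$ with spectrum in this set is realizable, in any signature.
\end{theorem}

The three theorems are proved in Sections~\ref{pfmain}--\ref{pfsix}.

\begin{remark}\label{small}
Write $m=2r$. As $\tr A=0$, condition (\ref{ineq}) reads
\begin{equation}\label{ineqq}
a_1+(a_{r+2}+\dots+a_{2r})>a_2+\dots+a_{r+1}.
\end{equation}
For $r\ge2$ it holds whenever $a_2-a_1<a_m-a_3$. It can therefore fail only if the lowest eigenvalue lies far from the others.
\end{remark}

\section{Prescribing transfer matrices}\label{presc}
We say that a smooth $p$-periodic function is {\it regular\/} if its restriction to $(0,p)$ is not real-analytic.

\begin{lemma}\label{control}
Let $f$ be regular, let $a_1,\dots,a_l\in\R$ be distinct, and let $\delta>0$. The point $(a_i,T(f,a_i))_{i=1}^l$ has a neighborhood $U$ in $\R^l\times\SL(2,\R)^l$ with the following property. For any $(a_i',T_i)_{i=1}^l\in U$ and any smooth function $f_*$ defined near $0$, there exists a nonconstant smooth $p$-periodic function $\tilde f$ such that
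\[
\tilde f=f_*\text{ near }0,\qquad \|\tilde f-f\|_{L^1(0,p)}<\delta,\qquad T(\tilde f,a_i')=T_i\ \text{ for all }i.
\]
\end{lemma}
\begin{proof}
Let $\phi_i,\psi_i$ solve (\ref{hill}) for $a=a_i$, with the initial data $(1,0)$ and $(0,1)$. By variation of constants,
\begin{equation}\label{deriv}
T(f,a_i)^{-1}\frac{d}{d\ve}\Big|_{\ve=0}T(f+\ve h,a_i)=\int_0^p h\begin{bmatrix}-\phi_i\psi_i&-\psi_i^2\\ \phi_i^2&\phi_i\psi_i\end{bmatrix}dt .
\end{equation}
We claim that the resulting linear mapping $C_c^\infty(0,p)\to\mathfrak{sl}(2,\R)^l$ is surjective. Otherwise, a nonzero linear functional annihilates its image. Since $\phi_i^2,\phi_i\psi_i,\psi_i^2$ are linearly independent, we obtain linear combinations $y_i$ of these three functions, not all zero, with $y_1+\dots+y_l=0$ on $(0,p)$.

A product of two solutions of (\ref{hill}) satisfies $\dddot y=4(f+a)\dot y+2\dot fy$. For $s_k=\sum_ia_i^ky_i$, this gives
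\[
4\dot s_{k+1}=\dddot s_k-4f\dot s_k-2\dot fs_k .
\]
We have $s_0=0$. As the $a_i$ are distinct, not all $s_k$ vanish on $(0,p)$; let $k\ge1$ be the least index with $s_k\ne0$. The recursion shows first that $s_k$ is a constant $c\ne0$, and then that $f+2s_{k+1}/c$ is constant. Thus $f$ is a polynomial in the $\phi_i$ and $\psi_i$. Substituting it into (\ref{hill}), we see that the $\phi_i,\psi_i$ solve an autonomous polynomial system of differential equations. They are therefore real-analytic on $(0,p)$, and so is $f$. This contradiction proves the claim.

Choose a subspace $F\subset C_c^\infty(0,p)$ which our linear mapping sends isomorphically onto $\mathfrak{sl}(2,\R)^l$. The implicit function theorem yields $U$ and $\eta\in(0,\delta/2)$ with the following property: if $(a_i',T_i)\in U$ and $\|h_0\|_{L^1}<\eta$, then $T(f+h_0+h,a_i')=T_i$ for all $i$ and some $h\in F$ with $\|h\|_{L^1}<\delta/2$.

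Now take $h_0=\chi\,(f_*-f)$, where $\chi$ is a cutoff function equal to $1$ near $0$, and extend $h_0$ and $h$ periodically. If the support of $\chi$ is short enough, $\|h_0\|_{L^1}<\eta$. All elements of $F$ vanish near $0$ and $p$, so that $\tilde f=f+h_0+h$ equals $f_*$ near $0$. Finally, we may assume that $\delta$ is less than the $L^1$ distance from $f$ to the constants, which makes $\tilde f$ nonconstant.
\end{proof}

\begin{remark}\label{posit}
The trace is a submersion on $\SL(2,\R)\smallsetminus\{\pm\Id\}$. If $T(f,a_i)\ne\pm\Id$, we may thus give $T_i$ any trace close to that of $T(f,a_i)$.

Positivity in (\ref{floq}) survives, with $a_i'=a_i$, if $\delta$ and $U$ are small. Indeed, for $\gamma(f,a_i)>0$ the eigenvectors of $T_i$ are close to those of $T(f,a_i)$. The corresponding solutions are then positive on $[0,p]$, and hence on $\R$. For $\gamma(f,a_i)=0$ we choose $T_i=T(f,a_i)$, and the same argument gives a positive periodic solution.
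\end{remark}

\section{Proof of Theorem~\ref{main}}\label{pfmain}
We begin with (i) and (ii). In both cases there exist signs $\ve_2,\dots,\ve_m$ and a number $c>-a_1$ such that
\begin{equation}\label{domin}
\Big|\sum_{i=2}^m\ve_i\sqrt{c+a_i}\Big|<\sqrt{c+a_1}.
\end{equation}
If $m$ is odd, we take equally many signs of each kind; the left-hand side then tends to $0$ as $c\to\infty$. If $m=2r$, we let $\ve_i=1$ for $i\le r+1$ and $\ve_i=-1$ for $i\ge r+2$. The sum in (\ref{domin}) is positive for large $c$, and $\sqrt{c+a}=\sqrt c+a/(2\sqrt c)+O(c^{-3/2})$. Hence (\ref{domin}) follows, for large $c$, from (\ref{ineqq}).

\begin{lemma}\label{balance}
In cases {\rm(i)} and {\rm(ii)} there exist a regular function $f$ with $\lambda(f)\ge-a_1$ and signs $\ve_1,\dots,\ve_m$ such that $\sum_{i=1}^m\ve_i\gamma(f,a_i)=0$.
\end{lemma}
\begin{proof}
Take any regular function $f_0$, and add a constant to it so that $\lambda(f_0)=-a_1$. With $c$ as in (\ref{domin}), put $f_\tau=(1-\tau)f_0+\tau c$ for $\tau\in[0,1]$. Concavity of $\lambda$ gives $\lambda(f_\tau)\ge-a_1$. The function
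\[
\tau\mapsto\gamma(f_\tau,a_1)-\Big|\sum_{i=2}^m\ve_i\gamma(f_\tau,a_i)\Big|
\]
is continuous by (\ref{floq}). It is nonpositive at $\tau=0$, where its first term vanishes, and positive at $\tau=1$, by (\ref{domin}). So it vanishes at some $\tau<1$. The function $f=f_\tau$ is regular, and it remains to choose $\ve_1$.
\end{proof}

Fix such $f$ and signs, and a germ $f_*$. The set $J$ of those $i$ with $\gamma(f,a_i)>0$ contains $2,\dots,m$. By Lemma~\ref{units}, we can approximate $(\ve_i\gamma(f,a_i))_{i\in J}$ arbitrarily well by a vector $(x_i)_{i\in J}$ having the property stated there, for some $N$. If $1\notin J$, we put $x_1=0$.

Lemma~\ref{control} and Remark~\ref{posit} now provide a nonconstant $p$-periodic function $\tilde f$, equal to $f_*$ near $0$, and positive functions $u_1,\dots,u_m$ with
\[
\ddot u_i=(\tilde f+a_i)u_i,\qquad u_i(t+p)=e^{x_i}u_i(t).
\]
Choose a real matrix $Q$ such that $S=Q^{-1}\diag(e^{Nx_1},\dots,e^{Nx_m})Q$ lies in $\SL(m,\Z)$. Then $\varPhi=\diag(u_1,\dots,u_m)Q$ is a frame of the model given by $\tilde f$ and $A$, with $\varPhi(t+Np)=\varPhi(t)S$. Since our basis of $V$ is orthogonal, $\varOmega=0$. Lemma~\ref{quotient} yields (i) and (ii).

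For (iii), let $a$ be the eigenvalue of odd multiplicity, or any eigenvalue if there is none such. Choose $p$ so small that $p\sqrt{a-b}<\pi$ for all eigenvalues $b<a$. The constant function $f=-a$ then has $|\tr T(f,b)|<2$ for these $b$. A small perturbation, followed by adding a small constant, gives a regular $f$ with the same inequalities and with $\lambda(f)=-a$.

By Lemma~\ref{units} for $l=2$, Lemma~\ref{control} and Remark~\ref{posit}, there exist $\tilde f$, equal to $f_*$ near $0$, and a common integer $N\ge1$ such that, for equation (\ref{hill}) with $\tilde f$:
\begin{enumerate}
\item[(a)] at the eigenvalue $a$ there is a positive $p$-periodic solution $u$;
\item[(b)] at each eigenvalue $b>a$ there are positive solutions $u^\pm$ as in (\ref{floq}), with $\diag(e^{N\gamma},e^{-N\gamma})$ conjugate to an element of $\SL(2,\Z)$;
\item[(c)] at each eigenvalue $b<a$ one has $T(\tilde f,b)^N=\Id$.
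\end{enumerate}
In (c) we used the fact that a matrix in $\SL(2,\R)$ with the trace $2\cos\pi\theta$, where $\theta\in\Q\cap(0,1)$, has finite order.

Split all eigenspaces other than that of $a$ into mutually orthogonal nondegenerate planes. We define a block-diagonal frame, with the blocks
\[
u\,\Id,\qquad\begin{bmatrix}u^+&0\\0&u^-\end{bmatrix}Q,\qquad\rho\begin{bmatrix}\phi&-\psi\\ \psi&\phi\end{bmatrix}
\]
in cases (a), (b) and (c). Here $Q$ effects the conjugation in (b), the solutions $\phi,\psi$ are linearly independent, and $\rho>0$ is a constant. The last block is invertible, since $\phi$ and $\psi$ have no common zeros. The form $\varOmega$ is block-diagonal and vanishes on blocks of the first two kinds. On each block of the third kind, a choice of $\rho$ makes it integer-valued. Lemma~\ref{quotient}, with $P=Np$, completes the proof.\qed

\section{Proof of Theorem~\ref{sharp}}\label{pfsharp}
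We need two known results. First, a compact ECS manifold with $d=1$ has a model as its universal covering, provided that $A$ commutes with only finitely many isometries of $V$. This is proved in \cite{dt-metric}; for the Lorentzian case see also \cite[Theorem~7.1]{dr-on}.

Secondly, let $\E$ be the space of solutions $u:I\to V$ of $\ddot u=(f+A)u$, with the symplectic form $\omega(u,w)=\ip{\dot u}{w}-\ip{u}{\dot w}$. By \cite[Theorem~6.1]{dt-metric}, every isometry of an ECS model has the form
\[
(t,s,v)\mapsto\big(t',\ q^{-1}s+k-\ip{\dot u(t')}{2Cv+u(t')},\ Cv+u(t')\big),\qquad t'=qt+b .
\]
Here $k\in\R$, $u\in\E$, and $C$ is a linear isometry of $V$, while $CAC^{-1}=q^2A$ and $f(t)=q^2f(qt+b)$. The isometries with $q=1$, $b=0$ and $C=\Id$ form the Heisenberg group of pairs $(k,u)$, in which
\[
(k,u)(k',u')=(k+k'-\omega(u,u'),\,u+u').
\]

In our situation $V$ is definite and the eigenvalues of $A$ are simple. Hence $q=\pm1$, and $C$ is diagonal with entries $\pm1$. Passing to a finite covering, we may assume that $q=1$ and $C=\Id$ for all elements of the deck group $\Gamma$. The numbers $b$ are then periods of the nonconstant function $f$. They are not all zero, as $t$ cannot descend to a compact manifold. So they form a group $p\Z$ with $p>0$, and $I=\R$.

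Let $\Gamma_0\subset\Gamma$ be the normal subgroup on which $b=0$. The leaves are the fibres of the projection onto $\R/p\Z$. They are thus compact, and are the quotients of the levels of $t$ by $\Gamma_0$. By hypothesis, $\Gamma_0$ has an Abelian subgroup of finite index. Denote by $\LL\subset\E$ the span of all $u$ with $(k,u)\in\Gamma_0$ for some $k$.

\begin{lemma}\label{lagr}
The form $\omega$ vanishes on $\LL$, and every evaluation $\LL\to V$ is an isomorphism. The shift $u\mapsto u(\,\cdot+p)$ preserves $\LL$ and has determinant $\pm1$ on it.
\end{lemma}
\begin{proof}
Any two elements of $\Gamma_0$ have commuting positive powers. Hence $\omega=0$ on $\LL$, and $\dim\LL\le m$. If the evaluation at some $t$ were not surjective, a nonzero linear function of $v$ would descend to a compact leaf, which is impossible. The first sentence follows.

The vector group $\R\times\LL$ now acts simply transitively on each level of $t$, and so $\Gamma_0$ is a lattice in it. Conjugation by an element of $\Gamma$ with $b=-p$ fixes every $(k,0)$ and acts on the components $u$ as the shift. It preserves $\Gamma_0$, and therefore $\LL$. An automorphism of $\R\times\LL$ preserving a lattice has determinant $\pm1$.
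\end{proof}

A basis of $\LL$ thus forms a frame $\varPhi$ with $\varOmega=0$. The operator $B=\dot\varPhi\varPhi^{-1}$ is $p$-periodic and self-adjoint, and $\dot B+B^2=f+A$. Let $e$ be a unit eigenvector of $A$ for $a_1$, and put $\beta=\ip{Be}{e}$. As $V$ is positive definite, $\dot\beta+\beta^2\le f+a_1$. For every $p$-periodic function $u$, integration by parts gives
\[
\int_0^p[\dot u^2+(f+a_1)u^2]\,dt\ \ge\ \int_0^p(\dot u-\beta u)^2\,dt\ \ge\ 0 .
\]
Consequently, $\lambda(f)\ge-a_1$. By Lemma~\ref{concave}, the numbers $\gamma_i=\gamma(f,a_i)$ satisfy $0\le\gamma_1<\dots<\gamma_m$.

The eigenlines of $A$ decompose $\E$ into planes $\E_i$, on which the shift has the eigenvalues $e^{\pm\gamma_i}$. Different planes have no eigenvalue in common. The invariant subspace $\LL$ is therefore the direct sum of the spaces $\LL\cap\E_i$. Each of them is a line, since evaluations are bijective on $\LL$. Lemma~\ref{lagr} now gives
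\begin{equation}\label{signs}
\ve_1\gamma_1+\dots+\ve_m\gamma_m=0\quad\text{for some signs }\ve_i .
\end{equation}

Let $m=2r$, and suppose that (\ref{ineq}) fails. By (\ref{ineqq}), the numbers $z_i=a_i-a_1$ then satisfy
\[
z_{r+2}+\dots+z_{2r}\le z_2+\dots+z_{r+1}.
\]
Put $\mu=(\gamma_{r+1}-\gamma_1)/z_{r+1}>0$. Lemma~\ref{concave} shows that $\gamma_i-\gamma_1\ge\mu z_i$ for $2\le i\le r+1$, and $\gamma_i-\gamma_1<\mu z_i$ for $i\ge r+2$. Summing, we obtain
\[
\gamma_1+(\gamma_{r+2}+\dots+\gamma_{2r})<\gamma_2+\dots+\gamma_{r+1};
\]
for $r=1$ this is just $\gamma_1<\gamma_2$. Hence any $r$ of the numbers $\gamma_2,\dots,\gamma_{2r}$ add up to more than half of $\gamma_1+\dots+\gamma_m$. However, at least $r$ of the $2r-1$ signs $\ve_2,\dots,\ve_{2r}$ agree. This contradicts (\ref{signs}).\qed

\section{Proof of Theorem~\ref{six}}\label{pfsix}
A model depends only on $f+A$, and so we may drop the condition $\tr A=0$. Let $\mathcal{U}$ be the interior of the set of increasing quadruples $a\in\R^4$ that are realizable in every signature. It is invariant under adding a common constant, and we must show that it is dense. By Theorem~\ref{main}(ii), it contains all quadruples with $a_1+a_4>a_2+a_3$.

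Suppose therefore that $a_1+a_4<a_2+a_3$. For $k_4\in\R$, put $c=a_4+k_4^2$ and $k_i=\sqrt{c-a_i}$, $i=1,2,3$. The expression $k_1+k_4-k_2-k_3$ tends to $-\infty$ as $k_4\to-\infty$. As $k_4\to\infty$, it is asymptotic to $(a_2+a_3-a_1-a_4)/(2k_4)>0$. So it vanishes for some $k_4$. After an arbitrarily small change of $a$, we may thus assume that
\begin{equation}\label{reson}
a_i=c-k_i^2,\qquad k_i\in\Q\smallsetminus\{0\},\qquad k_1+k_4=k_2+k_3 .
\end{equation}
It suffices to prove that every such $a$ lies in the closure of $\mathcal{U}$.

Choose $p$ with $k_ip\in2\pi\Z$ for all $i$, so that $T(-c,a_i)=\Id$. Put $\theta_i=k_it+c_i$, with constants $c_i$ such that $c_1+c_4=c_2+c_3$, and let $\xi_i$ be the row vector $(\cos\theta_i,\sin\theta_i)$. The $4\times4$ matrix
\[
\varPhi=\begin{bmatrix}\xi_1&0\\ \xi_2&\xi_2\\ \xi_3&-\xi_3\\ 0&\xi_4\end{bmatrix}
\]
solves $\ddot\varPhi=(-c+A)\varPhi$. By Laplace expansion and the relation $\theta_1+\theta_4=\theta_2+\theta_3$,
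\begin{align*}
-\det\varPhi&=\sin(\theta_2-\theta_1)\sin(\theta_4-\theta_3)+\sin(\theta_3-\theta_1)\sin(\theta_4-\theta_2)\\
&=\sin^2(\theta_2-\theta_1)+\sin^2(\theta_3-\theta_1).
\end{align*}
The first square vanishes at finitely many $t\in[0,p]$. We choose $c_3$, and with it $c_4$, so that the second does not vanish at any of them. Then $\varPhi$ is a $p$-periodic frame.

We next make $f$ regular, at the cost of moving $a$ slightly. The mapping
\[
C_c^\infty(0,p)\times\R^4\ni(h,a')\mapsto(T(-c+h,a_i'))_{i=1}^4
\]
has a surjective differential at $(0,a)$. In fact, by (\ref{deriv}), a functional annihilating its image corresponds to linear combinations $y_i$ of $1,\cos2k_it,\sin2k_it$ such that $\sum_iy_i=0$ and $\int_0^py_i\,dt=0$ for each $i$. The integrals remove the constant terms. As the $|k_i|$ are distinct, all $y_i$ vanish.

The differential is still surjective on $F\times\R^4$, for some finite-dimensional $F\subset C_c^\infty(0,p)$. Fix $h_0\in C_c^\infty(0,p)\smallsetminus F$. For small $\ve\ne0$, the implicit function theorem provides $(h,a')\in F\times\R^4$, tending to $(0,a)$ as $\ve\to0$, such that
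\[
T(f,a_i')=\Id\quad\text{for all }i,\qquad\text{where }f=-c+\ve h_0+h .
\]
The function $f+c$ is nonzero and has compact support in $(0,p)$. Hence $f$, extended periodically, is regular.

Now apply Lemma~\ref{control} to $f$ and $a'$, with $T_i=\Id$. For all $a''$ in a neighborhood of $a'$, and every germ $f_*$, we obtain a nonconstant $\tilde f$ which equals $f_*$ near $0$ and has $T(\tilde f,a_i'')=\Id$. Consider the matrix solution for $\tilde f$ and $a''$ with the same initial data as $\varPhi$. It is $p$-periodic. If $\ve$, $\delta$ and the neighborhood are small, it is uniformly close to $\varPhi$, and so it is a frame.

Any skew-symmetric form has integer entries in a suitable basis. After a change of basis in $\R^4$, Lemma~\ref{quotient} thus applies with $S=\Id$. Therefore $a'\in\mathcal{U}$, and $a'$ is arbitrarily close to $a$.\qed

\section{The case of dense leaves}\label{densl}
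Let $\mathcal{I}$ be the set of the sixteen triples $\alpha\in\{0,1,2,3\}^3$ such that $\alpha_1+\alpha_2+\alpha_3$ is divisible by $4$. It has the involution $\alpha\mapsto\alpha'$, without fixed points, given by
\[
\alpha'=\begin{cases}(2-\alpha_1,\,3-\alpha_2,\,3-\alpha_3)&\text{if }\alpha_1\le2,\\ (3,\,3-\alpha_2,\,3-\alpha_3)&\text{if }\alpha_1=3.\end{cases}
\]
On $(0,\infty)\times\R^{19}$, with the coordinates $t,y_1,y_2,y_3$ and $x_\alpha$, $\alpha\in\mathcal{I}$, we define the metric
\begin{equation}\label{twenty}
\begin{aligned}
g=dt\,dy_1&+t^{-1}\Big(dy_2\,dy_3+\sum_{\alpha_1\le2}dx_\alpha\,dx_{\alpha'}\Big)\\
&+t^3\sum_{\alpha_1=3}dx_\alpha\,dx_{\alpha'}+t^5\,dx_{310}\,dx_{301}.
\end{aligned}
\end{equation}

\begin{theorem}\label{dense}
The metric {\rm(\ref{twenty})} descends to a compact locally homogeneous ECS manifold of dimension $20$, with $d=1$, in which every leaf of $\D^\perp$ is dense.
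\end{theorem}
\begin{proof}
Let $V=\R^{18}$ have the coordinates $y_2,y_3,x_\alpha$ and the quadratic form $y_2y_3+\sum_{\alpha}x_\alpha x_{\alpha'}$. It is the orthogonal sum of the subspace $V_+$, with the coordinates $x_{310},x_{301},x_{323},x_{332}$, and the subspace $V_-$, with the remaining ones. Define a self-adjoint operator $N$ by $\ip{Nx}{x}=x_{310}\,x_{301}$. Its image is spanned by the coordinate vectors of $x_{323}$ and $x_{332}$, which lie in its kernel. Thus $N^2=0$ and $\mathrm{rank}\,N=2$. Put
\[
\varPhi=t^{-1/2}\,\Id\ \text{ on }V_-,\qquad\varPhi=t^{3/2}\,\Id+\tfrac12t^{7/2}N\ \text{ on }V_+ .
\]
Then $\ddot\varPhi=(\frac34t^{-2}+4N)\varPhi$, and $\varOmega=0$. Formula (\ref{rosen}), with $z=y_1$, turns into (\ref{twenty}). Our manifold is therefore the model with $f=\frac34t^{-2}$ and $A=4N$. It is ECS, with $d=1$ and $\D^\perp=\mathrm{Ker}\,dt$.

For positive numbers $q_1,q_2,q_3$ with $q_1q_2q_3=1$, write $q^\alpha=q_1^{\alpha_1}q_2^{\alpha_2}q_3^{\alpha_3}$, and consider the transformation
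\begin{equation}\label{action}
t\mapsto t/q_1,\quad y_j\mapsto q_jy_j,\quad x_{000}\mapsto x_{000}+\log q_2,\quad x_\alpha\mapsto q^\alpha x_\alpha\ \ (\alpha\ne0).
\end{equation}
The product $q^\alpha q^{\alpha'}$ equals $q_1^{-1}$ if $\alpha_1\le2$, and $q_1^3$ if $\alpha_1=3$. Moreover, $q_2q_3=q_1^{-1}$ and $q^{(3,1,0)}q^{(3,0,1)}=q_1^5$. Hence (\ref{action}) is an isometry. So are the translations of $\R^{19}$, and our manifold is homogeneous.

Let $K=\Q(\cos(2\pi/7))\subset\R$. This is a cyclic cubic field. Denote by $\sigma$ a generator of its Galois group, by $\mathcal{O}$ its ring of integers, and by $G\cong\Z^2$ the group of squares of its units. We let $q\in G$ act by (\ref{action}), with $(q_1,q_2,q_3)=(q,\sigma q,\sigma^2q)$.

Cyclic permutations of the entries act freely on $\mathcal{I}\smallsetminus\{0\}$, and $\sigma(q^\alpha)=q^{(\alpha_3,\alpha_1,\alpha_2)}$. The eighteen coordinates other than $t$ and $x_{000}$ thus fall into six triples, one of them being $(y_1,y_2,y_3)$. An element of $G$ multiplies each triple by $(w,\sigma w,\sigma^2w)$, for some unit $w$. It therefore preserves the lattice $\Lambda\subset\R^{18}$ which is the sum of six copies of $\{(\zeta,\sigma\zeta,\sigma^2\zeta):\zeta\in\mathcal{O}\}$.

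On the plane with the coordinates $(\log t,x_{000})$, the group $G$ acts by the translations $(-\log q_1,\log q_2)$. By Dirichlet's theorem they form a lattice. Consequently, $G\ltimes\Lambda$ acts freely and properly discontinuously, and the quotient is a bundle over $T^2$ with the fibre $T^{18}$.

The leaves of $\D^\perp$ in the quotient are the preimages of the projected lines $\log t=\mathrm{const}$ in $T^2$. The numbers $\log q_1$, $q\in G$, form a subgroup of $\R$ isomorphic to $\Z^2$, and hence dense. All these lines, and so all leaves, are dense.
\end{proof}

\begin{remark}
The form $dt/t$ descends to the quotient, so that $\D^\perp$ is transversally orientable. Neither the quotient nor any of its finite coverings has a compact leaf. Thus, in the locally homogeneous case of \cite[Theorem~A]{dt-top}, the assumption that a compact leaf exists cannot be omitted.
\end{remark}

\section*{Appendix: Proof of Lemma~\ref{concave}}
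For $a>-\lambda(f)$, the eigenvalue $e^\gamma$ of $T(f,a)$ is simple. The function $b=\dot u^+/u^+$ is therefore smooth in $(t,a)$. It is $p$-periodic in $t$, and
\[
\dot b+b^2=f+a,\qquad\int_0^pb\,dt=\gamma>0 .
\]
Differentiating with respect to $a$, we see that $\partial_ab$ and $\partial_a^2b$ are periodic solutions $y$ of $\dot y+2by=h$, with $h=1$ and $h=-2(\partial_ab)^2$, respectively. Since $\gamma>0$, the only periodic solution is
\[
y(t)=u^+(t)^{-2}\int_{-\infty}^tu^+(\tau)^2\,h(\tau)\,d\tau .
\]
Hence $\partial_ab>0>\partial_a^2b$. Integration over $[0,p]$ gives $\partial_a\gamma>0>\partial_a^2\gamma$, and the lemma follows, as $\gamma$ is continuous at $a=-\lambda(f)$.

\end{document}
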